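# Optimal rate–loss scaling of quantum key distribution through concatenated entanglement swapping without quantum memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the key rate of a chain of untrusted relays without quantum memories scales with the end-to-end transmissivity $\mathcal T$. Khalique and Sanders found a rate proportional to $\mathcal T$ for up to three swapping setups with parametric down-conversion sources. We give a protocol whose rate is provably proportional to $\sqrt{\mathcal T}$ for any number of setups, accounting for multi-pair emission, threshold detectors and dark counts. We show that no relay without feed-forward scales better. We then allow arbitrary processing, feed-forward and fibre delay lines. If light in fibre travels at a fraction $f$ of the classical signalling speed, every network whose fibres grow in proportion to the distance has rate $O(\mathcal T^{f/(1+f)})$. This bound matches a recent protocol of Winnel *et al.*, so the optimal exponent for such networks is $1/2$ at $f=1$ and $2/5$ at $f=2/3$.

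## I. Introduction

Quantum key distribution (QKD) lets two parties, A and B, establish a secret key without computational assumptions. Its main obstacle over long distances is loss, which suppresses the signal until dark counts dominate. Entanglement swapping shortens the path of each photon and so postpones this failure.

Khalique and Sanders [1] studied concatenated entanglement swapping (CES) with parametric down-conversion (PDC) sources. Their numerical results for $N\le3$ swapping setups show a much longer range at an extremely low secret key-generation rate (SKGR). They compared this rate with the Takeoka–Guha–Wilde (TGW) bound [2] and concluded that quantum memories are needed.

The TGW bound and its sharp form [3] concern a single channel, however, and relays can exceed them. One central station gives a rate proportional to $\sqrt{\mathcal T}$ [4–7]. Two stations with a nonclassical source between them improve the tolerance to noise [8,9]. Winnel *et al.* [10] use feed-forward, in which measurement outcomes control operations on light still in flight, to approach $\mathcal T^{f/(1+f)}$.

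The known upper bounds do not say whether these exponents can be improved. The network bounds of Refs. [11,12] allow perfect memories and unlimited signalling, so they depend only on the worst link of a chain. Products of link transmissivities appear in bounds for Gaussian repeaters [13] and for one source feeding two erasure channels [14]. Neither result covers general relay chains.

Here we prove three results.

1. A PDC chain with any number of swapping setups attains a rate proportional to $\sqrt{\mathcal T}$ (Theorem 1).
2. Without feed-forward, no sources or measurements improve on this scaling. The bound is tight to within a factor independent of the number of stations (Theorem 2).
3. With feed-forward and high-loss fibre lines, the optimal exponent is $f/(1+f)$ (Theorem 3). This is our main result.

Section II reviews the resources, protocols and bounds that we use. Section III introduces our protocol and evaluates its visibility, and Sec. IV derives its SKGR. Section V proves the upper bounds and compares the rates. Section VI concludes.

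## II. Background

This section fixes the device model and states the published results on which we rely.

A fibre of length $\ell$ and loss coefficient $\alpha$ has $\mathcal T=10^{-\alpha\ell/10}$. Each arm between a source and a station has a further fixed loss $\alpha_0$. Threshold detectors have efficiency $\eta$ and dark-count probability $\wp$. With a suitable pump phase, a single-polarization PDC source emits
$$|\chi\rangle=\frac1{\cosh\chi}\sum_{k\ge0}\tanh^k\!\chi\,|k,k\rangle .\tag{1}$$
Its photon number has mean $\bar n=\sinh^2\chi$ and variance $s^2$, where $s=\sinh\chi\cosh\chi$.

The protocol of Ref. [1] uses $2N$ polarization-entangled sources and $2N-1$ stations. Its SKGR is at most its sifted rate,
$$R_{\rm sif}=\tfrac12\chi^{4N}(\eta^2/2)^{2N-1}\eta^2\,\mathcal T .\tag{2}$$
Multi-pair noise in such chains is analysed further in Refs. [15,16]. The capacity of direct transmission is $-\log_2(1-\mathcal T)$ [3].

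In mode-pairing (MP) QKD [6,7], each user sends a phase-randomized coherent pulse of intensity $0$ or $\mu$, with equal probability. An untrusted relay either rejects the round or accepts it and announces a sign. Successive accepted rounds are paired. In a $Z$-pair each user chose $\mu$ in exactly one of the two rounds, and that choice defines the key bit. Reference [6] proves, for an arbitrary relay, the asymptotic rate
$$R=\frac p2\,r_s\left\{q_{11}[1-H_2(e_{11})]-\kappa H_2(Q)\right\}.\tag{3}$$
Here $p$ is the acceptance probability, $r_s$ is the fraction of $Z$-pairs, and $Q$ is their quantum bit error rate (QBER). A fraction $q_{11}$ of the $Z$-pairs contain one photon from each user, and $e_{11}$ is the $X$-basis error rate of such pairs. The function $H_2$ is the binary entropy and $\kappa$ is the reconciliation inefficiency. We assume stable phases, matched modes, an unrestricted pairing interval and ideal decoy-state estimation.

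Our upper bounds use the conditional mutual information, as in Ref. [17]. Let $A$ and $B$ be the users' records, and let $E$ be the system of the eavesdropper, Eve, including all public messages. Suppose the users extract $K$ bits within trace distance $\epsilon$ of a perfect key. Continuity of the conditional entropy [18] and Fano's inequality give
$$I(A{:}B|E)\ge H(K_A|E)-H(K_A|K_B)\ge(1-3\epsilon)K-3 ,\tag{4}$$
where $K_A$ and $K_B$ are the two keys. Hence any attack that leaves the observed statistics unchanged bounds the SKGR. Throughout Sec. V, records are finite and mean photon numbers are finite but otherwise unrestricted.

## III. Evaluating visibility

Our protocol, PDC-CES-MP, has $n=2N-1\ge3$ stations, with one source (1) between each adjacent pair. A and B send MP pulses to the outer stations. The $2n$ arms have equal transmissivity $t$, detector efficiency included, so that
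$$t^n=\left(\eta\,10^{-\alpha_0/10}\right)^n\sqrt{\mathcal T}.\tag{5}$$

Each station has a balanced beam splitter and two threshold detectors, labelled $\pm$, as in single-photon swapping [19]. A round is accepted if exactly one detector clicks at every station. The announced sign is the product of the labels of these detectors. Equation (3) applies because the whole chain plays the role of the untrusted relay.

Let $\hat a$ and $\hat b$ be the modes sent towards one station. Detector $\pm$ stays silent with operator $(1-\wp){:}e^{-t(\hat a\pm\hat b)^\dagger(\hat a\pm\hat b)/2}{:}$, where the colons denote normal ordering. The operators $\Pi_\pm$ for a lone click therefore satisfy
$$\Pi_+-\Pi_-=2(1-\wp)\,{:}\,e^{-t(\hat a^\dagger\hat a+\hat b^\dagger\hat b)/2}\sinh\!\Big[\tfrac t2(\hat a^\dagger\hat b+\hat b^\dagger\hat a)\Big]{:}\,.\tag{6}$$
This is a positive combination of terms $\hat a^{\dagger i}\hat b^{\dagger j}(1-t/2)^{\hat a^\dagger\hat a+\hat b^\dagger\hat b}\hat a^j\hat b^i$ with $i+j$ odd. It thus has nonnegative Fock matrix elements, conserves the total photon number, and flips the parity of each mode. The sum $\Pi_++\Pi_-$ preserves each parity.

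Take the products of $\Pi_+-\Pi_-$ and of $\Pi_++\Pi_-$ over all stations and average them over the sources. This gives two operators, $\Sigma$ and $\Pi$, on the users' modes. Since $n$ is odd, the alternating sum of the photon numbers sent to the stations equals the users' total, so $\Sigma$ conserves that total. With at most one photon per user, the only nonzero element of $\Sigma$ is then $C=\langle10|\Sigma|01\rangle$ and its transpose. On the same subspace $\Pi$ is diagonal, with entries $Y_{ab}$.

All contributions to $C$ are nonnegative, so we may keep just one. In the bra, let the even-numbered sources emit one pair each, and in the ket the odd-numbered ones. Every station then receives one photon, from opposite sides in bra and ket, and contributes $(1-\wp)t$. Thus
$$C\ge\rho g,\qquad g=t^ns^{n-1},\qquad \rho=\frac{(1-\wp)^n}{\cosh^{4(n-1)}\chi}.\tag{7}$$

Appendix A gives a complementary upper bound. Suppose the users send independent Fock-diagonal states with mean photon numbers $a$ and $b$. Then a round is accepted with probability at most $gU(a,b)$, where
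$$U(a,b)=u_0+(a+b)c+ab\,u_2,\tag{8}$$
$$u_0=\frac{s\sinh(n+1)\theta}{\cosh\theta},\quad c=\frac{\cosh n\theta}{\cosh\theta},\quad u_2=\frac{\sinh(n-1)\theta}{s\cosh\theta},\quad\sinh\theta=\frac{\bar n+\wp/t}{s}.$$
These coefficients obey $u_0u_2=c^2-1$. Writing $q_x=c+u_0/x$, we obtain
$$U(x,0)=xq_x,\qquad U(x,x)\,U(0,0)=x^2(q_x^2-1).\tag{9}$$

In the $X$ basis, each user spreads one photon evenly over the two paired rounds. The relative phase factors are $\sigma_Ae^{i\phi}$ and $\sigma_Be^{i\phi}$, with $\sigma_A,\sigma_B=\pm1$. Both rounds are accepted with probability $Y/2$, where $Y=Y_{10}Y_{01}+Y_{11}Y_{00}$. The expectation of $\Sigma\otimes\Sigma$ is $\sigma_A\sigma_BC^2/2$. The visibility is therefore
$$V=\frac{C^2}{Y},\qquad\text{with}\quad Y\le g^2y,\quad y=2q_1^2-1,\tag{10}$$
and $e_{11}=(1-V)/2$.

## IV. Quantum bit error rate and key-generation rate

Let $W_{ab}$ be the acceptance probability for intensities $a$ and $b$. Four of the sixteen intensity settings of a pair form a $Z$-pair. Two give correct bits, each with weight $W_{\mu0}W_{0\mu}$, and two give errors, each with weight $W_{\mu\mu}W_{00}$. Hence
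$$Q=\frac{W_{\mu\mu}W_{00}}{W_{\mu0}W_{0\mu}+W_{\mu\mu}W_{00}} .$$
With $J(x,x')=(x+x')H_2\big(x'/(x+x')\big)$, Eq. (3) becomes
$$R=\frac1{16p}\Big\{\mu^2e^{-2\mu}\,Y\Big[1-H_2\Big(\frac{1-V}2\Big)\Big]-\kappa J(W_{\mu0}W_{0\mu},W_{\mu\mu}W_{00})\Big\}.$$

The function $1-H_2((1-V)/2)$ is convex and increasing on $[0,1]$ and vanishes at zero. The first term in braces thus increases with $C$ and decreases with $Y$. The function $J$ is homogeneous of degree one and increases in both arguments. Equations (7)–(10) now give
$$R\ge\frac{g\mu^2}{16\,U(\mu/2,\mu/2)}\Big\{e^{-2\mu}\,y\Big[1-H_2\Big(\frac{1-\rho^2/y}2\Big)\Big]-\kappa J(q_\mu^2,q_\mu^2-1)\Big\}\tag{11}$$
whenever the braces are nonnegative. No photon-number truncation has been made.

**Theorem 1.** *Let $n\ge3$ be odd, $\kappa\le1.22$ and $\wp\le t/(16n)^2$. With $s=1/(16n)$ and $\mu=1/5$, PDC-CES-MP achieves*
$$R\ge\frac1{11}\Big(\frac t{16n}\Big)^n=\frac1{11}\Big(\frac{\eta\,10^{-\alpha_0/10}}{16n}\Big)^n\sqrt{\mathcal T}.\tag{12}$$

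*Proof.* Since $\bar n\le s^2$ and $\wp/t\le s^2$, we have $\theta\le2s=1/(8n)$. It follows that
$$c\le\cosh\tfrac18<1.0079,\qquad u_0\le\tfrac1{48}\sinh\tfrac16<0.0035,\qquad u_2\le16n\sinh\tfrac18<2.01\,n .$$
Also $\rho\ge1-3ns^2\ge255/256$. Therefore $\rho^2>0.992$, $y<1.046$ and $q_\mu^2<1.052$.

By the monotonicity noted above, the first term in braces in (11) is at least $e^{-0.4}(1.046)[1-H_2(0.026)]>0.579$. The second is at most $1.22\,J(1.052,0.052)<0.369$. Finally, $U(0.1,0.1)<0.089\,n$. Hence
$$R\ge\frac{0.04\times0.21}{16\times0.089\,n}\,g>\frac{sg}{11}.\qquad\square$$

## V. Maximizing the key rate

We now maximize over all relay hardware. Subsection A collects the entropy inequalities, Subsecs. B and C treat relays without and with feed-forward, and Subsec. D compares the resulting rates.

### A. Dependence of information on loss

An array of beam splitters can spread a mode uniformly over the interval $[0,1]$. We call the output belonging to a subinterval a *portion*. Adjacent portions held together are isometrically equivalent to their union. A lossy fibre delivers one portion of length $t$, and the honest statistics do not depend on who holds the rest.

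Suppose a channel, possibly controlled by classical data in $W$, maps $X$ to $X'W'$. The chain rule and data processing give
$$I(A{:}X'|WW')\le I(A{:}X'W'|W)\le I(A{:}X|W).\tag{13}$$

The first lemma is the identity behind the monogamy of squashed entanglement [20].

**Lemma 1.** *Split every mode of $X$ into $m$ equal portions, forming systems $X_1,\dots,X_m$. Choose $i$ uniformly, give $X_1,\dots,X_{i-1}$ to Eve, keep $X_i$ and discard the rest. On average, $I(A{:}X|BE)$ is divided by $m$.*

*Proof.* The splitting is an isometry, so $\sum_iI(A{:}X_i|BEX_1\cdots X_{i-1})=I(A{:}X|BE)$. $\square$

The second lemma is the TGW estimate [2] for an unequal split.

**Lemma 2.** *Let $E_0$, $Z$ and $F$ consist of disjoint portions of some modes, with lengths $e$, $t$ and $e'$ that may depend on the mode. For any other systems $X$ and $W$,*
$$I(Z{:}X|E_0W)\le\sum_{\rm modes}\left[\log_2(1+t/e)+\log_2(1+t/e')\right].$$

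*Proof.* Strong subadditivity and weak monotonicity give
$$S(Z|E_0W)-S(Z|E_0WX)\le S(Z|E_0)+S(Z|F).$$
Conditional entropy is subadditive, so it suffices to treat one mode. There $ZE_0$ is isometric to a single mode, and $E_0$ results from it by loss of transmissivity $e/(e+t)$. Such loss lowers the entropy by at most $\log_2(1+t/e)$ [21]. The same argument applies to $F$. $\square$

### B. Relays without feed-forward

Keep the layout of Sec. III, with any number $n$ of stations. In one round each arm carries $M$ modes. The sources emit arbitrary states, and the stations make arbitrary joint measurements and announce the outcomes. Operations may depend on announcements from earlier rounds, but not from the current one. A round may be arbitrarily long, so perfect storage within it is allowed.

**Theorem 2.** *The SKGR per mode of such a relay satisfies*
$$R\le2\log_2\!\Big(\frac{1+t}{1-t}\Big)\lfloor1/t\rfloor^{-(n-1)} .\tag{14}$$

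*Proof.* Let $G=I(A{:}B|E)$ at the start of a round, and let $X$ be the light travelling towards B. We follow the two quantities $P=I(AX{:}B|E)$ and $D=I(A{:}X|BE)$.

On A's arm, Eve takes half of the lost light. Then $P\le G$ by (13), and Lemma 2 gives $D\le2M\log_2\frac{1+t}{1-t}$.

Each station but the last, together with the source to its right, acts as a channel on $X$ with a public output. By (13), this raises neither $P$ nor $D$. On each of the other $n-1$ rightward arms, Eve applies Lemma 1 with $m=\lfloor1/t\rfloor$ and attenuates the kept portion by $mt\le1$. This divides $D$ by at least $m$ and does not raise $P$.

B's emission and the last measurement form an operation on $BX$ with a public output. The round therefore ends with
$$G_{\rm new}\le I(A{:}BX|E)=I(A{:}B|E)+D\le P+D\le G+D .$$
Public discussion does not raise $G$. Summing over rounds and using (4) proves the claim. $\square$

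For $nt\ll1$ the bound is about $5.8\,t^n$. Ideal hardware comes within a constant factor of it. Use dual-rail Bell-pair sources, and let each station detect arrivals nondestructively and pair them, as in Ref. [4]. For large $M$ almost every arrival is paired. A's qubit then survives each of the $n$ rightward arms with probability $t$, which gives $t^n/2$ bits per mode.

### C. Relays with feed-forward

Choose units in which $\mathcal T=e^{-\ell}$ and light in fibre has unit speed. Classical signals have speed at most $1/f$, with $0<f\le1$.

A *network* is a finite acyclic circuit of events, each with a position $x$ and a time $\tau$. It obeys the following rules.

- At an event, a node applies an arbitrary instantaneous quantum instrument. The instrument may depend on any classical messages received.
- Quantum systems pass between events only in *lines*. Line $w$ carries any number of modes through a pure-loss channel of transmissivity $t_w=e^{-\Lambda_w}$, and Eve may collect the lost light. Delay lines are included, and a switch is modelled by sending vacuum into the unused lines.
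- Lines and messages satisfy $\Delta\tau\ge f|\Delta x|$. All messages are public, as are the relays' classical memories.
- A and B sit at $x=0$ and $x=\ell$ and keep private classical records. They may send light, receive light and act adaptively.

Let $M$ be the total number of modes that enter or leave the users' events. We count the SKGR per such mode.

**Theorem 3.** *Suppose that, for some $\Lambda>\ln8$ and $\beta>0$, every line satisfies*
$$\Lambda_w\ge\Lambda,\qquad\Lambda_w\ge\beta(\Delta\tau_w+f|\Delta x_w|).$$
*Put $\gamma=\beta f\,(1-\ln8/\Lambda)$. If $\mathcal T^\gamma\le1/2$, then*
$$R\le8\,\mathcal T^{\gamma}.\tag{15}$$

A line made of fibre has $\Lambda_w\ge\Delta\tau_w\ge|\Delta x_w|$, so $\beta=1/(1+f)$ is admissible. The first condition requires each line to lose a little more than 9 dB.

The proof slices spacetime along the two families of classical light rays. One attack makes information about A halve at each slice of one family, and information about B halve at each slice of the other. The division into two directions is analogous to the conservation law for directed information [22].

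*Proof.* **Cells.** Define
$$\delta=\frac{\ln2}{\beta(1-\ln8/\Lambda)},\qquad h=\lfloor f\ell/\delta\rfloor,\qquad f'=h\delta/\ell\le f .$$
Then $\mathcal T^\gamma=2^{-f\ell/\delta}$, so $h\ge1$. Give each event the indices
$$k=\lfloor(\tau+f'x)/\delta\rfloor,\qquad j=\lfloor(\tau-f'x)/\delta\rfloor .$$
Neither index decreases along a line or a message. With $z=\lfloor\tau/\delta\rfloor$, A's events have $(k,j)=(z,z)$ and B's have $(k,j)=(z+h,z-h)$.

A line *crosses* $k$-boundary $i$ if $k<i$ at its start and $k\ge i$ at its end, and likewise for $j$. If it crosses $r$ boundaries of one type, then
$$r\le\frac{\Lambda_w}{\beta\delta}+1\le\frac{\Lambda_w}{\ln2}-2,\qquad\text{so}\qquad t_w\le\tfrac14\,2^{-r}.\tag{16}$$

**The attack.** Eve draws independent fair bits, $\xi_i$ for the $k$-boundaries and $\zeta_i$ for the $j$-boundaries. Suppose line $w$ crosses the $k$-boundaries $i_1<\dots<i_r$ and the $j$-boundaries $i'_1<\dots<i'_{r'}$. She sets
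$$e_w=\frac14+\frac14\sum_{m=1}^{r}2^{-m}\xi_{i_m}+\frac14\sum_{m=1}^{r'}2^{-m}\zeta_{i'_m}.$$
She keeps the portion $[0,e_w]$, delivers $[e_w,e_w+t_w]$ and discards the rest. The bits belong to $E$, so all information quantities are averaged over them.

For fixed $\zeta$, this attack can be carried out in stages. Let $o_w$ be the value of $e_w$ at $\xi=0$. At the start of the line Eve takes $[0,o_w]$, and the line *carries* $[o_w,o_w+\frac14]\subset[\frac14,\frac34]$. At $k$-boundary $i$ the carried portion is halved. If $\xi_i=0$, the right half is discarded, and if $\xi_i=1$, Eve takes the left half.

After the last boundary the carried portion starts at $e_w$. By (16) it contains the delivered portion, which therefore also lies in $[\frac14,\frac34]$. The same staging holds with $(k,\xi)$ and $(j,\zeta)$ exchanged.

**Advancing through the circuit.** For integers $a$ and $b$, let $\mathcal R(a,b)$ be the set of events with $j<a$ and $k<b+h$. This set contains all predecessors of its members. Define $G(a,b)=I(A{:}B|E)$, where $A$ and $B$ are the records made in $\mathcal R(a,b)$. Here $E$ holds Eve's bits, the messages issued in $\mathcal R(a,b)$, and her portions of all lines that start there. Along the sequence
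$$\cdots\subset\mathcal R(a,a)\subset\mathcal R(a,a+1)\subset\mathcal R(a+1,a+1)\subset\cdots,$$
$G$ goes from zero to its value for the whole protocol.

The first inclusion adds the events with $k=a+h$ and $j<a$. None of them belongs to A. Let $X_*$ be the light delivered to them from $\mathcal R(a,a)$. B's new record $B'$ and Eve's new systems $E'$ arise from $X_*$ through a channel controlled by classical data in $BE$. The chain rule and (13) give
$$G(a,a+1)-G(a,a)\le I(A{:}B'E'|BE)\le I(A{:}X_*|BE).\tag{17}$$

**Contraction.** To bound (17), run the events of $\mathcal R(a,a)$ in order of increasing $k$, using the staged attack. Let $X$ comprise the carried portions of all lines in transit, and follow $D=I(A{:}X|BE)$, which starts at zero. A line that ends outside $\mathcal R(a,a)$ is dropped from $X$ once the run has passed the $k$-index of its end. Three kinds of step occur.

(i) *Events of the relays and of B, transfers to Eve, and discards.* These do not raise $D$, by (13). B's record is classical, so it can control his operations while remaining in the conditioning system.

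(ii) *Boundaries.* At $k$-boundary $i$, every line in $X$ is halved according to the same bit $\xi_i$. The preceding state does not depend on that bit. By Lemma 1, $D$ is halved.

(iii) *Events of A.* These raise $D$ by at most two bits per mode that she receives or sends. To see this, let $Z$ be the light delivered to her and $X'$ the rest of $X$. Of each such mode, Eve holds at least a quarter, at least a quarter is discarded, and $Z$ contains at most a quarter. Lemma 2 gives
$$I(AZ{:}X'|BE)=I(A{:}X'|BE)+I(Z{:}X'|ABE)\le D+2\,\#Z,$$
where $\#$ counts modes.

Her instrument produces an updated record $\tilde A$, messages and outgoing light, of which $\tilde Z$ is carried. Let $\tilde E$ be Eve's updated system. By (13), $I(\tilde A\tilde Z{:}X'|B\tilde E)\le I(AZ{:}X'|BE)$. The portion $\tilde Z$ obeys the same three length bounds as $Z$, so
$$I(\tilde A{:}X'\tilde Z|B\tilde E)=I(\tilde A{:}X'|B\tilde E)+I(\tilde A{:}\tilde Z|X'B\tilde E)\le D+2\,\#Z+2\,\#\tilde Z .$$

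A's events in $\mathcal R(a,a)$ are those with $z<a$. An event with index $z$ is followed by the boundaries $z+1,\dots,a+h$. After boundary $a+h$, give Eve the remainder of her portions and discard all light except $X_*$. By (i), the right side of (17) is at most the value of $D$ just after that boundary. If $M^A_z$ modes enter or leave A's events of index $z$, then
$$G(a,a+1)-G(a,a)\le2\sum_{z<a}2^{-(a+h-z)}M^A_z .\tag{18}$$

**The other direction.** The second inclusion adds the events with $j=a$ and $k\le a+h$. None of them belongs to B, whose events have $k=j+2h$. Repeat the argument on $\mathcal R(a,a+1)$ with the users exchanged, running in order of increasing $j$ and using the bits $\zeta$. B's events in this set have $z\le a$, and each is followed by the $j$-boundaries $z-h+1,\dots,a$. Thus
$$G(a+1,a+1)-G(a,a+1)\le2\sum_{z\le a}2^{-(a+h-z)}M^B_z .\tag{19}$$

Summing (18) and (19) over $a$ yields
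$$I(A{:}B|E)\le2^{1-h}\sum_zM^A_z+2^{2-h}\sum_zM^B_z\le8M\,2^{-f\ell/\delta}=8M\,\mathcal T^\gamma .$$
Equation (4) completes the proof. $\square$

Call a family of fibre networks *scaled* if every line has length at least $\lambda\ell$ for a fixed $\lambda>0$. Any fixed layout stretched to the distance $\ell$ is of this kind, however heavily it is multiplexed.

**Corollary.** *The best rate–loss exponent of scaled fibre networks is $f/(1+f)$.*

*Proof.* Put $\gamma_0=f/(1+f)$. For large $\ell$, Theorem 3 with $\Lambda=\lambda\ell$ gives $R\le8^{1+\gamma_0/\lambda}\,\mathcal T^{\gamma_0}$.

For $f<1$, Winnel *et al.* [10] construct, at each nesting depth $m$, a scaled network with rate $\frac12\mathcal T^{\gamma_m}$ per mode of each link. Their exponents satisfy $\gamma_m\to\gamma_0$. For $f=1$, the exponent $1/2$ is attained in Refs. [4–7]. $\square$

Theorem 3 also says how good a memory must be. Suppose lines may include storage whose loss per unit time is $\beta_0$ times that of fibre. Then $\Lambda_w\ge|\Delta x_w|+\beta_0(\Delta\tau_w-|\Delta x_w|)$, so $\beta=\min\{\beta_0,1/(1+f)\}$ is admissible. In a scaled network, storage therefore cannot improve the optimal exponent unless $\beta_0<1/(1+f)$. At $f=2/3$, the exponent $1/4$ requires $\beta_0\le3/8$.

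### D. Comparison of rates

Take the fibre and nanowire-detector parameters of Ref. [1]: $\alpha=0.25$ dB/km, $\alpha_0=4$ dB, $\eta=0.93$ and $\wp=10^{-9}$. The hypothesis of Theorem 1 then holds up to 1249, 1904 and 2503 km for $n=3$, $5$ and $7$. The table evaluates the closed-form expressions. Its third column is Eq. (2) with $N=2$, $\chi=0.1$ and $\eta=1$.

| $\ell$ (km) | $n$ | Ref. [1], at most | Direct capacity | Theorem 1, at least | Theorem 2, at most |
|---|---|---|---|---|---|
| 1200 | 3 | $6.3\times10^{-40}$ | $1.4\times10^{-30}$ | $4.1\times10^{-23}$ | $3.0\times10^{-16}$ |
| 2000 | 7 | $6.3\times10^{-60}$ | $1.4\times10^{-50}$ | $3.9\times10^{-44}$ | $5.6\times10^{-28}$ |

PDC-CES-MP gains more than fifteen orders of magnitude over Ref. [1] and exceeds the direct capacity by more than six. At these distances the signal reaching a single central station would lie far below the dark counts.

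The rates nevertheless remain too small for use, and the last column shows that better sources and measurements alone cannot change this. Our dark-count condition is also demanding. We claim no gain in range for the noisier InGaAs detectors of Ref. [1].

## VI. Conclusions

Concatenated swapping with PDC sources and threshold detectors can deliver key at a rate proportional to $\sqrt{\mathcal T}$ for any number of swapping setups. Without feed-forward this scaling is optimal at high arm loss, even if the nodes have perfect storage. With feed-forward and fibre delays, the optimal exponent of scaled networks is $f/(1+f)$. These bounds replace the TGW bound as the benchmark for such relays, and they make precise the need for new technology that Khalique and Sanders identified.

Some lower limit on line loss is necessary in Theorem 3, because closely spaced nodes can correct loss and achieve polynomial scaling [23]. We have not determined whether 9 dB can be lowered to 3 dB, or whether the theorem extends to users with quantum memories. It also remains open how much of the factor $(16n)^{-n}$ in Theorem 1 is unavoidable with PDC sources.

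## Appendix A: Acceptance probability for the PDC-CES-MP setup

Acceptance requires at least one click at every station. The operator for at least one click is diagonal in the Fock basis of the two arms. If $k$ photons are sent towards the station, its value is
$$1-(1-\wp)^2(1-t)^k\le t(k+\nu),\qquad\nu=2\wp/t .$$
Let $k_0$ and $k_n$ be the users' photon numbers, and let $k_1,\dots,k_{n-1}$ be the numbers of pairs emitted by the sources. These variables are independent, and the acceptance probability is at most
$$t^n\,\mathbb E\prod_{j=1}^n(k_{j-1}+k_j+\nu).$$

Write each $k_j$ as its mean plus a fluctuation. A user's fluctuation occurs in one factor and averages to zero. A source's fluctuation occurs in two adjacent factors and survives only if it is taken from both, when it contributes $s^2$.

The expectation is thus a sum over tilings of the $n$ stations by single stations and adjacent pairs. A pair has weight $s^2$. A single inner station has weight $2\bar n+\nu=2s\sinh\theta$. The two end stations have at most this weight plus $a$ and $b$, respectively.

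Let $Z_m$ be the tiling sum for $m$ stations of inner type. Then $Z_0=1$, $Z_1=2s\sinh\theta$ and
$$Z_m=2s\sinh\theta\,Z_{m-1}+s^2Z_{m-2}.$$
The addition formulas for hyperbolic functions give
$$Z_m=\frac{s^m}{\cosh\theta}\times\begin{cases}\cosh(m+1)\theta,&m\text{ even},\\ \sinh(m+1)\theta,&m\text{ odd}.\end{cases}$$
The acceptance probability is therefore at most
$$t^n\left[Z_n+(a+b)Z_{n-1}+ab\,Z_{n-2}\right]=gU(a,b),$$
which proves Eq. (8). The relation $u_0u_2=c^2-1$ follows from $\sinh(n+1)\theta\,\sinh(n-1)\theta=\cosh^2n\theta-\cosh^2\theta$.
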